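\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\title{Percolation of the divisible sandpile by counting low sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee and Panagiotis proved that, in every dimension $d\geq2$, the sites that topple in an i.i.d.\ divisible sandpile percolate at some densities below one. They deduced this from percolation of level sets of the odometer at density one. We give a short proof of both theorems, under the same hypotheses and at the same levels. Conservation of mass shows that sites with a small odometer are rare. For $d\geq3$ they are so rare that a long straight segment misses them. For $d=2$ there are too few of them to form a blocking path, because such a path must bend on many scales. The proof needs no scaling limit, Gaussian comparison, RSW theory, or correlation inequality.
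\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

The \textbf{divisible sandpile} of \citet{LP} is a rule for spreading a configuration of masses $\sigma:\Z^d\to\R$. In one step, each site holding more than one unit \textbf{topples}: it cuts its surplus into $2d$ equal parts and passes one part to each neighbor. The \textbf{odometer} $u_t(x)$ is the total amount passed from $x$ to any one neighbor in $t$ steps. In terms of the \textbf{scenery} $\zeta\coloneqq(\sigma-1)/(2d)$ and the operator $P$ that averages over neighbors,
\begin{equation}\label{eq:recursion}
u_0=0,\qquad u_{t+1}=(\zeta+Pu_t)_+\,.
\end{equation}
Let $u_\infty\coloneqq\lim_t u_t$. For i.i.d.\ masses of positive finite variance, \citet{LMPU} showed that $u_\infty$ is finite when the mean is below one and infinite when the mean is one. \citet{BP} proved that the \textbf{toppled set} $\{u_\infty>0\}$ percolates before the mean reaches one. This settled the divisible version of a question of \citet{FMR}. The purpose of this paper is to give a simpler proof.

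\subsection{Main results}

The two statements below are Theorems~1.1 and~1.2 of \citet{BP}.

\begin{theorem}[The toppled set percolates below mean one]\label{thm:toppled}
Let $d\geq2$. For each $\rho\in(0,1]$, let $\mu_\rho$ be a law with mean $\rho$. Assume that, for some $\rho_0\in(0,1)$, $\nu_0,\theta_0>0$, and $K_0<\infty$,
\[
\Var_{\mu_\rho}(\sigma(0))\geq\nu_0^2
\quad\text{and}\quad
\E_{\mu_\rho}e^{\theta_0|\sigma(0)-\rho|}\leq K_0
\qquad\text{whenever }\rho_0\leq\rho<1\,.
\]
Then there is $\rho_+\in[\rho_0,1)$ such that, for every $\rho\in(\rho_+,1)$, the toppled set for i.i.d.\ masses with law $\mu_\rho$ almost surely has an infinite nearest-neighbor component.
\end{theorem}

To state the result at mean one, put $\Pi\coloneqq\Z^2\times\{0\}^{d-2}$ and
\[
h(t)\coloneqq
\begin{cases}
t^{(4-d)/4},&d=2,3,\\
\log t,&d=4,\\
(\log t)^{2/d},&d\geq5.
\end{cases}
\]

\begin{theorem}[Level sets percolate at mean one]\label{thm:levels}
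Given $d\geq2$, $\nu_0,\theta_0>0$, and $K_0<\infty$, there are $c>0$ and $t_0<\infty$ with the following property. If the masses are i.i.d.\ and
\begin{equation}\label{eq:hyp}
\E\sigma(0)=1,\qquad \Var(\sigma(0))\geq\nu_0^2,\qquad \E e^{\theta_0|\sigma(0)-1|}\leq K_0\,,
\end{equation}
then, for every integer $t\geq t_0$, the set $\{x\in\Pi:u_t(x)>c\,h(t)\}$ almost surely has an infinite nearest-neighbor component.
\end{theorem}

For $d\geq5$ this is slightly stronger than the original statement, which does not place the component in a plane. The same paper also determines growth rates and scaling limits of $u_t$ \citep[Theorem~1.3]{BP}. We neither use nor reprove those results.

\subsection{Overview of the proofs}

The passage from mean one to smaller means is that of \citet{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:toppled} assuming Theorem~\ref{thm:levels}]
For $\rho\in[\rho_0,1)$, the masses $\sigma+1-\rho$ satisfy \eqref{eq:hyp}. Call their odometer $\widehat u_t$. Induction in \eqref{eq:recursion} gives $u_t\geq\widehat u_t-t(1-\rho)/(2d)$. Fix an integer $t\geq\max\{t_0,2\}$. As soon as $1-\rho<2dc\,h(t)/t$, the toppled set contains $\{\widehat u_t>c\,h(t)\}$.
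\end{proof}

For Theorem~\ref{thm:levels}, we replace $u_t(x)$ by the odometer $U_R(x)$ of the sandpile confined to a box of radius $R\asymp\sqrt t$ around $x$. This field has finite range, so it is enough to cross one rectangle of size $R$ with high probability. We do this by counting the sites where $U_R$ is low, in two steps.

First, call the amount by which $\zeta+Pu_t$ is negative the \textbf{deficit}. The scenery is centered, so the mean odometer is exactly the mean deficit that a random walk accumulates in the box. The walk takes about $R^2$ steps, while the mean odometer is $O(R)$ for $d=2$ and $O(R^{1/2})$ for $d\geq3$. The mean deficit per site is therefore $O(R^{-1})$ and $O(R^{-3/2})$, respectively.

Second, if the odometer is low at a site, then lowering a few nearby masses creates a deficit. This changes the law of the scenery only a little, so low sites are almost as rare as deficits.

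\smallskip
\noindent\underline{\textbf{Dimensions three and higher.}}
The bound $R^{-3/2}$ is smaller than $1/R$ by a power. After allowing for the loss in the second step, a union bound still shows that a straight side of the rectangle contains no low site.

\smallskip
\noindent\underline{\textbf{Dimension two.}}
Here that union bound just fails. Divide the rectangle into about $N^2$ cells. The count shows that at most $N^{1+\eps}$ of them contain a low site, for any fixed $\eps>0$. It also shows that the low set has holes on every scale. A path of low sites has to go around these holes, and this forces it to meet $N^{1+\eta}$ cells for some fixed $\eta>0$. Taking $\eps<\eta$ excludes such a path.

\subsection{Related work}

The proof of \citet{BP} has three separate parts. For $d=2,3$ it combines a Brownian scaling limit with an RSW theorem, an exploration argument, and a zero-one law. For $d=4$ it compares crossing probabilities with those of a Gaussian field. For $d\geq5$ it uses multiscale decoupling. Here all dimensions rest on one estimate, Proposition~\ref{prop:tail}.

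We keep from that paper the localized odometer, the block scheme, and the comparison with a linear field, which goes back to the optimal-stopping representation of \citet{BPSH}. The relation between the mean odometer and the mean deficit is \citet[Lemma~2.4]{BP}; it is a form of the conservation of density used by \citet{FMR} and \citet{LMPU}. \citet{BP} also force deficits by making the scenery negative, in order to bound the mean odometer from below. What we add is the use of deficits to count low sites, and the observation that this count gives percolation.

Two ideas come from other subjects. The resampling in Proposition~\ref{prop:tail} is the coupling that \citet[Section~2]{BC} introduced for random growth models. The lower bound on the length of a planar path is a finite version of the argument of \citet{AB} on sparse straight runs; see \citet{Chayes} for an earlier result of this kind in fractal percolation. \citet{DX} and \citet{AHP} used such a length bound to overcome a borderline estimate in the planar random field Ising model, and our treatment of $d=2$ follows their example. We prove the versions of both tools that we need.

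\subsection{Notation and conventions}

\begin{itemize}
\item We write $|x|$ for the Euclidean norm, $Q(x,L)\coloneqq\{y\in\Z^d:|y-x|_\infty\leq L\}$, and $a_\pm\coloneqq\max\{\pm a,0\}$. The plane $\Pi$ is identified with $\Z^2$. The radii $R,s,b$ are positive integers.

\item From now on \eqref{eq:hyp} holds. Constants $c,C>0$, and the meaning of ``large'', depend only on $d,\nu_0,\theta_0,K_0$ and on any parameters shown as subscripts. With $\|\cdot\|_q$ the norm in $L^q(\P)$, we use only that $\zeta$ is i.i.d.\ and
\begin{equation}\label{eq:moments}
\E\zeta(0)=0,\qquad \|\zeta(0)\|_q\leq C_q\quad(q<\infty),\qquad \E\zeta(0)_+\geq c\,.
\end{equation}
The last bound follows from $\E\zeta(0)^2\leq(\E|\zeta(0)|)^{2/3}(\E\zeta(0)^4)^{1/3}$.

\item We set $\beta\coloneqq1$ if $d=2$, and $\beta\coloneqq1/2$ if $d\geq3$.

\item Simple random walk $X$ from the origin has law $\mathbf P$ and expectation $\mathbf E$, and $\tau_D$ is its exit time from $D$. The standard Gaussian estimates \citep[Chapter~2]{LL} give
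\begin{equation}\label{eq:heat}
\mathbf P(X_j=y)\leq C(1+|y|)^{-d}
\qquad\text{and}\qquad
\mathbf P(X_j=y)\geq cj^{-d/2}\,.
\end{equation}
The first bound holds for all $j$ and $y$. The second holds when $j\geq\max\{1,|y|^2\}$ and $j$ has the parity of $y_1+\dots+y_d$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Localization}

We first check \eqref{eq:recursion}. The mass after $t$ steps is $1+2d(\zeta+Pu_t-u_t)$, so the toppling rule says that $u_{t+1}=\max\{u_t,\zeta+Pu_t\}$. The solution of \eqref{eq:recursion} is nonnegative and nondecreasing in $t$, so it obeys the same rule.

For finite $D\subset\Z^d$, set $u^D_0\coloneqq0$ and
\[
u^D_{t+1}\coloneqq(\zeta+Pu^D_t)_+\ \text{ on }D,\qquad u^D_{t+1}\coloneqq0\ \text{ off }D\,.
\]
By induction, $u_t^D\leq u_t$, and $u_t^D$ is nondecreasing in $t$, in $D$, and in $\zeta$. Our main object is
\[
U_R(x)\coloneqq u_{R^2}^{Q(x,R)}(x)\,.
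\]
This field is stationary and nondecreasing in $R$. The value $U_R(x)$ depends only on the scenery in $Q(x,R)$.

The deficit $r_t^D\coloneqq(\zeta+Pu_t^D)_-$ is nonincreasing in $t$ and in $D$, and $u^D_{t+1}=\zeta+r^D_t+Pu^D_t$ on $D$. Iterating this identity along the walk gives, for every stopping time $\tau\leq t\wedge\tau_D$,
\begin{equation}\label{eq:expansion}
u_t^D(0)=\mathbf E\Bigl[\sum_{j<\tau}\bigl(\zeta+r^D_{t-1-j}\bigr)(X_j)+u^D_{t-\tau}(X_\tau)\Bigr]\,.
\end{equation}

\subsection{Reduction to one crossing}

Let $\mathcal R\coloneqq([0,3R]\times[0,R])\cap\Pi$. A set \textbf{crosses} $\mathcal R$ if it contains a nearest-neighbor path in $\mathcal R$ joining the two short sides.

\begin{proposition}\label{prop:crossing}
For each $\delta>0$ there are $c_\delta>0$ and integers $N_\delta,R_\delta$ such that, for every multiple $R\geq R_\delta$ of $N_\delta$,
\[
\P\bigl(\{U_R>c_\delta\,h(R^2)\}\text{ crosses }\mathcal R\bigr)\geq1-\delta\,.
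\]
\end{proposition}

Sections~\ref{sec:low} and~\ref{sec:high} prove this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:levels} assuming Proposition~\ref{prop:crossing}]
Call $v\in\Z^2$ good if $\{U_R>c_\delta h(R^2)\}$ crosses both $2Rv+[0,3R]\times[0,R]$ and $2Rv+[0,R]\times[0,3R]$ in the long direction. By symmetry this has probability at least $1-2\delta$. The two crossings of a good site meet in the square $2Rv+[0,R]^2$. If $v$ and $v'=v+e_i$ are both good, their crossings meet in the square $2Rv'+[0,R]^2$. So an infinite path of good sites yields an infinite component of the level set in $\Pi$.

The states of two sets of sites at $\ell^\infty$-distance at least three are independent. By \citet[Theorem~0.0]{LSS}, any such process on $\Z^2$ whose marginals exceed an absolute constant less than one dominates supercritical Bernoulli site percolation. Fix $\delta$ accordingly. For large $t$, let $R$ be the largest multiple of $N_\delta$ with $R^2\leq t$. Then $u_t\geq U_R$ and $h(R^2)\geq h(t)/2$.
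\end{proof}

\section{Basic estimates}\label{sec:estimates}

\subsection{Size and continuity of the odometer}

The odometer is no larger and no rougher than a solution of the linear equation $V-PV=\zeta$. The continuity estimate below is needed only for $d=2,3$.

\begin{lemma}\label{lem:size}
We have $\E U_R(0)\leq CR^\beta$. Moreover, for $0<\alpha<\beta$, $1\leq q<\infty$, and $b\leq R$,
\[
\Bigl\|\max_{x\in Q(0,b)}|U_R(x)-U_R(0)|\Bigr\|_q\leq C_{\alpha,q}\,R^\beta(b/R)^\alpha\,.
\]
\end{lemma}

\begin{proof}
Let $V$ solve $V-PV=\zeta$ on $Q(0,2R)$ and vanish elsewhere. Put $\Lambda\coloneqq Q(0,2R+1)$, $n\coloneqq4R+2$, and
\[
\omega(b)\coloneqq\max\{|V(x)-V(y)|:x,y\in\Lambda,\ |x-y|_\infty\leq b\}\,.
\]

\step1 We compare $U_R$ with $V$. For $x\in Q(0,R)$ and $z\in Q(0,R+1)$, let $w_t^x(z)\coloneqq(u_t^{Q(x,R)}-V)(x+z)$. Then
\[
w^x_{t+1}(z)=\max\{-V(x+z),\,Pw^x_t(z)\}\qquad\text{for }z\in Q(0,R)\,,
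\]
while $w_t^x(z)=-V(x+z)$ if $t=0$ or $z\notin Q(0,R)$. Induction on $t$ gives $w_t^0\leq\max_\Lambda(-V)$ and $|w_t^x-w_t^0|\leq\omega(|x|_\infty)$. Hence
\[
U_R(0)\leq\omega(n)\qquad\text{and}\qquad |U_R(x)-U_R(0)|\leq2\omega(|x|_\infty)\,.
\]
It remains to show that $\|\omega(b)\|_q\leq C_{\alpha,q}\,n^\beta(b/n)^\alpha$ for $b\leq n$.

\step2 We bound one increment of $V$. Translate $\Lambda$ to $\{0,\dots,n\}^d$. The operator $I-P$ with zero boundary values has the orthonormal eigenfunctions
\[
\phi_k(x)=(2/n)^{d/2}\prod_{i=1}^d\sin(\pi k_ix_i/n),\qquad k\in\{1,\dots,n-1\}^d\,,
\]
with eigenvalues $\lambda_k=d^{-1}\sum_i(1-\cos(\pi k_i/n))\geq c|k|^2/n^2$. Fix $\alpha'\in(\alpha,\beta)$. Since sine is bounded and Lipschitz, $|\phi_k(x)-\phi_k(y)|\leq Cn^{-d/2}(|k||x-y|/n)^{\alpha'}$. The increment $V(x)-V(y)$ is a linear combination $\sum_za_z\zeta(z)$, and by Parseval's identity
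\[
\sum_za_z^2=\sum_k\frac{(\phi_k(x)-\phi_k(y))^2}{\lambda_k^2}
\leq C\Bigl(\frac{|x-y|}n\Bigr)^{2\alpha'}n^{4-d}\sum_k|k|^{2\alpha'-4}
\leq C_{\alpha'}\,n^{2\beta}\Bigl(\frac{|x-y|}n\Bigr)^{2\alpha'}.
\]
Indeed, the last sum over $k$ is bounded for $d=2,3$, and is $O(n^{d-4+2\alpha'})$ for $d\geq4$. The Marcinkiewicz--Zygmund inequality $\|\sum_za_z\zeta(z)\|_q\leq C_q\|\zeta(0)\|_q(\sum_za_z^2)^{1/2}$, valid for $q\geq2$, now gives
\[
\|V(x)-V(y)\|_q\leq C_{\alpha',q}\,n^\beta(|x-y|/n)^{\alpha'}\,.
\]

\step3 We chain over dyadic grids. We may assume that $q\geq d/(\alpha'-\alpha)$. For $2^i\leq2n$, let $\omega_i$ be the largest value of $|V(x)-V(y)|$ over $x,y\in\Lambda\cap2^i\Z^d$ with $|x-y|_\infty\leq2^i$. There are at most $C(n/2^i)^d$ such pairs, so
\[
\|\omega_i\|_q\leq C_{\alpha',q}\,n^\beta(2^i/n)^{\alpha'-d/q}\leq C_{\alpha',q}\,n^\beta(2^i/n)^\alpha\,.
\]
Rounding two points down to successively coarser grids gives $\omega(b)\leq2\sum_{2^i<2b}\omega_i$. Summing the geometric series completes the proof.
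\end{proof}

\subsection{The mean deficit}

The next lemma is where conservation of mass enters.

\begin{lemma}\label{lem:deficit}
If $R\geq3$, $x\in Q(0,R/3)$, and $t\geq R^2/9$, then $\E r_t^{Q(0,R)}(x)\leq CR^{\beta-2}$.
\end{lemma}

\begin{proof}
Let $S\coloneqq\lfloor R/3\rfloor$, $D\coloneqq Q(0,S)$, and $\tau\coloneqq S^2\wedge\tau_D$. Since $|X_j|^2-j$ is a martingale, $\mathbf P(\tau_D\leq j)\leq j/S^2$, and therefore $\mathbf E\tau\geq S^2/2$. Apply \eqref{eq:expansion} at time $S^2$. The terminal term vanishes and the scenery is centered, so Lemma~\ref{lem:size} gives
\[
CS^\beta\geq\E U_S(0)\geq\frac{S^2}2\min_{y\in D}\E r^D_{S^2}(y)\,.
\]
Let $y$ attain the minimum. Since $Q(x-y,S)\subseteq Q(0,R)$, monotonicity and translation invariance give
$\E r_t^{Q(0,R)}(x)\leq\E r_{S^2}^{Q(x-y,S)}(x)=\E r_{S^2}^D(y)$.
\end{proof}

\subsection{From deficits to lower tails}

In the following estimate, $p(y)$ is the probability with which we resample the site $y$, and $\gamma(y)$ bounds from below, up to a constant, the influence of that site on the origin. Sums run over $y\in Q(0,s)$.

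\begin{proposition}[Lower tail]\label{prop:tail}
There is $c_0>0$ with the following property. Let $s\leq c_0R$, and let $p,\gamma$ be functions on $Q(0,s)$ with $0<p(y)\leq1$ and $0<\gamma(y)\leq(1+|y|)^{2-d}$. Put $\ell\coloneqq c_0\sum p\gamma$. Then, for every $\eps\in(0,1/2]$,
\begin{equation}\label{eq:tail}
\P(U_R(0)\leq\ell)\leq
C\exp\Bigl\{C_\eps\sum p^2\Bigr\}\Bigl(\frac{s^2R^{\beta-2}}{\ell}\Bigr)^{1-\eps}
+\exp\Bigl\{-\frac{c\ell^2}{\sum p\gamma^2}\Bigr\}\,.
\end{equation}
\end{proposition}

\begin{proof}
We decrease $c_0$ as needed in the course of the proof. Let $D\coloneqq Q(0,R)$ and $\tau\coloneqq(16ds^2)\wedge\tau_{Q(0,R/3)}$. Deleting the deficits from \eqref{eq:expansion} leaves
\[
F(\zeta)\coloneqq\mathbf E\Bigl[\sum_{j<\tau}\zeta(X_j)+u^D_{R^2-\tau}(X_\tau)\Bigr]\leq U_R(0)\,.
\]
We show that $F$ is rarely negative, and that resampling turns a small value of $F$ into a negative one.

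\step1 We bound the negative part of $F$. Since $U_R(0)\geq0$, we have $F_-\leq U_R(0)-F$. The right side is the $\mathbf E$-average of a sum of at most $16ds^2$ deficits. For small $c_0$, Lemma~\ref{lem:deficit} applies to each of them. By Markov's inequality,
\begin{equation}\label{eq:negative}
\P(F\leq-\ell)\leq Cs^2R^{\beta-2}/\ell\,.
\end{equation}

\step2 We bound the influence of each site. Let $g(y)\coloneqq\sum_j\mathbf P(X_j=y,\ j<\tau)$. The terminal term in $F$ is nondecreasing in the scenery, so
\begin{equation}\label{eq:influence}
F(\zeta')\leq F(\zeta)-\sum_{y\in\Z^d}g(y)\bigl(\zeta(y)-\zeta'(y)\bigr)\qquad\text{whenever }\zeta'\leq\zeta\,.
\end{equation}
Fix $y\in Q(0,s)$, and let $j$ have the parity of $y_1+\dots+y_d$ and satisfy $(1+|y|)^2\leq j<4(1+|y|)^2$. Then $j<16ds^2$. On leaving $Q(0,R/3)$, the walk is at distance at least $R/6$ from $y$. The strong Markov property and \eqref{eq:heat} therefore give, for small $c_0$,
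\[
\mathbf P(X_j=y,\ j<\tau)\geq cj^{-d/2}-CR^{-d}\geq c'(1+|y|)^{-d}\,.
\]
Summing over these $j$ shows that $g(y)\geq c_1(1+|y|)^{2-d}\geq c_1\gamma(y)$ for some $c_1>0$.

\step3 We lower the scenery. Let $\widetilde\zeta$ be an independent copy of $\zeta$. Independently for each $y\in Q(0,s)$, set $\zeta'(y)\coloneqq\min\{\zeta(y),\widetilde\zeta(y)\}$ with probability $p(y)$. At all other sites set $\zeta'\coloneqq\zeta$. Write $\Delta\coloneqq c_1\sum\gamma(y)(\zeta(y)-\zeta'(y))$. By \eqref{eq:influence}, $F(\zeta')\leq F(\zeta)-\Delta$, so
\begin{equation}\label{eq:split}
\P(U_R(0)\leq\ell)\leq\P(F(\zeta)\leq\ell)\leq\P(F(\zeta')\leq-\ell)+\P(\Delta<2\ell)\,.
\end{equation}

The minimum of two independent copies of $\zeta(0)$ lies in any given set with at most twice the probability that $\zeta(0)$ does. Its law thus has a density $1+\psi$ with respect to that of $\zeta(0)$, where $|\psi|\leq1$ and $\E\psi(\zeta(0))=0$. Hence the law of $\zeta'$ has density $f=\prod_y(1+p(y)\psi(\zeta(y)))$ with respect to that of $\zeta$. Since $(1+x)^{1/\eps}\leq1+x/\eps+C_\eps x^2$ for $|x|\leq1$, H\"older's inequality gives
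\[
\P(F(\zeta')\leq-\ell)\leq(\E f^{1/\eps})^\eps\,\P(F\leq-\ell)^{1-\eps}
\leq\exp\Bigl\{C_\eps\sum p^2\Bigr\}\,\P(F\leq-\ell)^{1-\eps}\,.
\]
With \eqref{eq:negative}, this is the first term of \eqref{eq:tail}.

Finally, $\Delta$ is a sum of independent nonnegative terms. By Jensen's inequality and \eqref{eq:moments}, $\E(\zeta(0)-\widetilde\zeta(0))_+\geq\E\zeta(0)_+\geq c$, so $\E\Delta\geq4\ell$ for small $c_0$. Using $e^{-x}\leq1-x+x^2$ for $x\geq0$, we get, for every $\lambda>0$,
\[
\P(\Delta<2\ell)\leq e^{2\lambda\ell}\,\E e^{-\lambda\Delta}\leq\exp\Bigl\{-2\lambda\ell+C\lambda^2\sum p\gamma^2\Bigr\}\,.
\]
Optimizing in $\lambda$ gives the second term.
\end{proof}

Except when $d=4$, we take $p$ constant and $\gamma=(1+\sqrt d\,s)^{2-d}$. Then $\ell\asymp ps^2$, and \eqref{eq:tail} gives, for some $c_2>0$ and all $s\leq c_0R$,
\begin{equation}\label{eq:flat}
\P\bigl(U_R(0)\leq c_2ps^2\bigr)\leq Ce^{C_\eps p^2s^d}\bigl(R^{\beta-2}/p\bigr)^{1-\eps}+e^{-cps^d}\,.
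\end{equation}

\section{Dimensions two and three}\label{sec:low}

Here $\beta=2-d/2$ and $h(R^2)=R^\beta$. To reach a level of this order, we count boxes rather than sites.

\subsection{Boxes containing a low site}

\begin{proposition}\label{prop:box}
There is $c_*>0$ such that, for every $\eps\in(0,1)$ and every $b\leq R$,
\[
\P\Bigl(\min_{Q(0,b)}U_R\leq c_*b^\beta\Bigr)\leq C_\eps(b/R)^{d/2-\eps}+e^{-cb}\,.
\]
\end{proposition}

\begin{proof}
Put $\kappa\coloneqq b/R$, $a\coloneqq\eps/3$, and $s\coloneqq\lceil\kappa^{1-a}R\rceil$, so that $b\leq s\leq2\kappa^{1-a}R$. If $s>c_0R$, then $\kappa\geq c_\eps$ and the claim holds for large enough $C_\eps$. Otherwise apply \eqref{eq:flat} with $p=s^{-d/2}$ and with $a$ in place of $\eps$:
\[
\P\bigl(U_R(0)\leq c_2s^\beta\bigr)\leq C_\eps(s/R)^{(1-a)d/2}+e^{-cs^{d/2}}\leq C_\eps\kappa^{d/2-\eps}+e^{-cb}\,.
\]
Next apply Lemma~\ref{lem:size} with $\alpha=\beta(1-a/2)$ and $q=4/(a\beta)$. Since $R^\beta\kappa^\alpha\leq s^\beta\kappa^{a\beta/2}$, Markov's inequality gives
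\[
\P\Bigl(\max_{x\in Q(0,b)}|U_R(x)-U_R(0)|>c_2s^\beta/2\Bigr)\leq C_\eps\kappa^2\,.
\]
Outside these two events, $U_R>c_2b^\beta/2$ throughout $Q(0,b)$. Take $c_*\coloneqq c_2/2$.
\end{proof}

\subsection{Crossings in dimension three}

\begin{proof}[Proof of Proposition~\ref{prop:crossing} for $d=3$]
Let $R=Nb$, and cover the bottom side of $\mathcal R$ by $4N$ boxes of radius $b$. By Proposition~\ref{prop:box} with $\eps=1/4$, we have $U_R>c_*N^{-1/2}R^{1/2}$ on that whole side, except with probability at most $CN^{-1/4}+4Ne^{-cb}$. Choose $N$ large, and then $b$ large.
\end{proof}

\subsection{Crossings in dimension two}

\begin{proof}[Proof of Proposition~\ref{prop:crossing} for $d=2$]
We fix integers $M\geq10$ in Step~1, $k\geq15M$ in Step~2, and $n$ in Step~4, in that order; the integer $b$ is then taken large. Set
\[
K\coloneqq k^2,\qquad N\coloneqq K^n,\qquad R\coloneqq Nb,\qquad L_j\coloneqq K^jb,\qquad w_j\coloneqq kL_{j-1}=L_j/k\,.
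\]
Call a site $x$ \textbf{low} if $U_R(x)\leq c_*b$. The grid $\mathcal G\coloneqq\mathcal R\cap b\Z^2$ has at most $8N^2$ points. We say that $z\in\mathcal G$ is \textbf{marked} if $Q(z,b)$ contains a low site. Since $c_*b=(c_*/N)h(R^2)$, it suffices to cross $\mathcal R$ by sites that are not low.

\step1 We find holes in the low set. For $a\in\R^2$ and $1\leq j\leq n$, let $H_j(a)$ be the event that $U_{Mw_j}>c_*b$ at every site within distance $5w_j$ of $a$. Since $Mw_j\leq R$, on this event none of those sites is low. The event depends only on the scenery within distance $(5+\sqrt2M)w_j\leq2Mw_j$ of $a$.

The sites in question lie in a box of radius $6w_j\geq b$. Proposition~\ref{prop:box} with $\eps=1/2$ thus gives $\P(H_j(a)^c)\leq CM^{-1/2}+e^{-cb}$. Fix $M$ so that this is at most $1/2$ for all large $b$.

\step2 We show that, around every grid point, most scales have a hole in every direction. Let $z\in\mathcal G$ and $1\leq j\leq n$. Consider the points
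\begin{equation}\label{eq:ends}
y\in L_{j-1}\Z^2\qquad\text{with}\qquad L_j/3\leq|y-z|\leq3L_j\,.
\end{equation}
There are at most $49K^2$ of them. For each one, let $a_i$ be the point of the segment $[z,y]$ at distance $5iMw_j$ from $z$, for $1\leq i\leq I\coloneqq\lfloor k/(15M)\rfloor$. Let $B_j(z)$ be the event that, for some $y$ as in \eqref{eq:ends}, none of $H_j(a_1),\dots,H_j(a_I)$ occurs.

For each $y$, the discs of radius $2Mw_j$ around the $a_i$ are disjoint and lie in the annulus $\{x:L_{j-1}<|x-z|\leq L_j\}$. Consequently $B_1(z),\dots,B_n(z)$ are independent, and $\P(B_j(z))\leq49K^22^{-I}$. Fix $k$ so large that this bound is at most $(4K^2)^{-2}$.

Let $\mathcal E$ be the event that, for every $z\in\mathcal G$, fewer than $n/2$ of the events $B_j(z)$ occur. A union bound over $z$ and over sets of scales gives
\begin{equation}\label{eq:sparse}
\P(\mathcal E^c)\leq8N^2\,2^n(4K^2)^{-n}=8\cdot2^{-n}\,.
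\end{equation}

\step3 Define $\eta>0$ by $K^{2\eta}=1+1/K$. Suppose that $\mathcal E$ occurs and that the sites which are not low fail to cross $\mathcal R$. We show that at least $N^{1+\eta}/2$ grid points are marked.

By planar duality \citep[Proposition~2.2]{Kesten}, a path of low sites with steps of $\ell^\infty$-length one joins the bottom of $\mathcal R$ to the top. Round its sites down to $\mathcal G$, erase loops, and join consecutive points by segments. This gives a polygonal curve $\Gamma$ whose vertices are distinct marked points and whose edges have length at most $\sqrt2\,b$. Each point of $\Gamma$ is within $3b$ of a low site, and the ends of $\Gamma$ are at least $L_n=R$ apart. It is enough to prove that $\Gamma$ has length at least $bN^{1+\eta}$.

A \textbf{$j$-arc} is a piece of $\Gamma$ that starts at some point and stops on first reaching distance $L_j$ from that point. For $j\geq1$, cut a $j$-arc into consecutive $(j-1)$-arcs, its \textbf{children}, and a remainder that stays at distance less than $L_{j-1}$ from its starting point. By the triangle inequality there are at least $K$ children. Call the arc \textbf{straight} if there are exactly $K$. Starting with the initial $n$-arc of $\Gamma$, we obtain a tree of depth $n$ whose leaves are $0$-arcs.

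Fix a leaf and a point $z_0$ on it, and let $z\in\mathcal G$ be within $b$ of $z_0$. We claim that
\begin{equation}\label{eq:claim}
\text{if the $j$-arc above this leaf is straight, then $B_j(z)$ occurs.}
\end{equation}
Such an arc consists of $K+1$ pieces, each staying within $L_{j-1}$ of its starting point. So for any point of the arc, the distances to the two ends of the arc add up to at most $(K+3)L_{j-1}$. The ends are $KL_{j-1}$ apart. The arc therefore lies in an ellipse with these foci and with semiminor axis
\[
\tfrac12\sqrt{(K+3)^2-K^2}\,L_{j-1}\leq2w_j\,.
\]
In particular, it lies in a strip of width $4w_j$.

One end $y_0$ of the arc satisfies $L_j/2\leq|y_0-z_0|\leq2L_j$. The segment $[z_0,y_0]$ also lies in the strip. As the arc is connected, each point of this segment has the same projection on the axis of the strip as some point of the arc, and so is within $4w_j$ of $\Gamma$. Choose $y\in L_{j-1}\Z^2$ within $L_{j-1}$ of $y_0$. Then $y$ satisfies \eqref{eq:ends}, and every point of $[z,y]$ is within
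\[
L_{j-1}+4w_j+3b\leq5w_j
\]
of a low site. Hence no $H_j(a_i)$ occurs, which proves \eqref{eq:claim}.

By \eqref{eq:claim} and the definition of $\mathcal E$, every leaf has at least $n/2$ ancestors with $K+1$ or more children. Put unit mass at the root, and let each arc share its mass equally among its children. Each leaf receives at most
\[
K^{-n}(1+1/K)^{-n/2}=N^{-1-\eta}\,.
\]
So there are at least $N^{1+\eta}$ leaves. They are non-overlapping pieces of $\Gamma$, each of length at least $b$, as required.

\step4 We count the marked points. By Proposition~\ref{prop:box} with $\eps=\eta/2$, their expected number is at most $8N^2(C_\eta N^{-1+\eta/2}+e^{-cb})$. Step~3, \eqref{eq:sparse}, and Markov's inequality now give
\[
\P\bigl(\{U_R>c_*b\}\text{ does not cross }\mathcal R\bigr)\leq8\cdot2^{-n}+16C_\eta N^{-\eta/2}+16Ne^{-cb}\,.
\]
Since $\eta$ does not depend on $n$, we can fix $n$ so that the first two terms add up to at most $\delta/2$. The last term is at most $\delta/2$ for all large $b$.
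\end{proof}

\section{Dimensions four and higher}\label{sec:high}

\begin{proof}[Proof of Proposition~\ref{prop:crossing} for $d\geq4$]
The bottom side of $\mathcal R$ has $3R+1$ sites. By a union bound, it suffices to find $c>0$ such that, for all large $R$,
\begin{equation}\label{eq:site}
\P\bigl(U_R(0)\leq c\,h(R^2)\bigr)\leq R^{-11/10}\,.
\end{equation}
We take $\eps=1/10$ throughout, and recall that $\beta-2=-3/2$.

For $d\geq5$, use \eqref{eq:flat} with a constant $p\in(0,1)$ and $s\coloneqq\lceil(p^{-3/2}\log R)^{1/d}\rceil$. For large $R$,
\[
\P\bigl(U_R(0)\leq c_2ps^2\bigr)\leq C_pR^{C\sqrt p-27/20}+R^{-c/\sqrt p}\,,
\]
where $c$ and $C$ do not depend on $p$. Fixing $p$ small gives \eqref{eq:site}, because $ps^2\geq c_p(\log R)^{2/d}$.

For $d=4$, use \eqref{eq:tail} with $s\coloneqq\lceil R^{1/10}\rceil$, $\gamma(y)\coloneqq(1+|y|)^{-2}$, and $p\coloneqq p_0\gamma$, where $p_0\in(0,1)$ is a constant. Since $\sum\gamma^2\asymp\log R$ and $\sum\gamma^3\leq C$, we have $\ell\asymp p_0\log R$ and, for large $R$,
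\[
\P(U_R(0)\leq\ell)\leq C_{p_0}R^{Cp_0^2-117/100}+e^{-cp_0(\log R)^2}\,.
\]
Fixing $p_0$ small gives \eqref{eq:site}. This completes the proofs of Theorems~\ref{thm:toppled} and~\ref{thm:levels}.
\end{proof}

\begin{remark*}
The computation for $d\geq5$ is valid for every $d\geq3$, with the level $(\log R)^{2/d}$. Any positive level is enough for Theorem~\ref{thm:toppled}. The separate treatment of $d=3$ and $d=4$ serves only to reach the levels in Theorem~\ref{thm:levels}.
\end{remark*}

\begin{thebibliography}{99}

\bibitem[Aizenman and Burchard(1999)]{AB}
M.~Aizenman and A.~Burchard.
\newblock H\"older regularity and dimension bounds for random curves.
\newblock \emph{Duke Math. J.}, 99(3):419--453, 1999. arXiv:math/9801027.

\bibitem[Aizenman et~al.(2020)Aizenman, Harel, and Peled]{AHP}
M.~Aizenman, M.~Harel, and R.~Peled.
\newblock Exponential decay of correlations in the 2D random field Ising model.
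\newblock \emph{J. Stat. Phys.}, 180:304--331, 2020. arXiv:1907.06459.

\bibitem[Bates and Chatterjee(2020)]{BC}
E.~Bates and S.~Chatterjee.
\newblock Fluctuation lower bounds in planar random growth models.
\newblock \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2406--2427, 2020. arXiv:1810.03656.

\bibitem[Bou-Rabee and Panagiotis(2026)]{BP}
A.~Bou-Rabee and C.~Panagiotis.
\newblock Quantitative explosion and percolation of the divisible sandpile.
\newblock Preprint, 2026. arXiv:2609.02829.

\bibitem[Bou-Rabee et~al.(2026)Bou-Rabee, Peres, and Sava-Huss]{BPSH}
A.~Bou-Rabee, Y.~Peres, and E.~Sava-Huss.
\newblock Divisible sandpiles via random walks in random scenery.
\newblock Preprint, 2026. arXiv:2604.13968.

\bibitem[Chayes(1996)]{Chayes}
L.~Chayes.
\newblock On the length of the shortest crossing in the super-critical phase of Mandelbrot's percolation process.
\newblock \emph{Stochastic Process. Appl.}, 61(1):25--43, 1996.

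\bibitem[Ding and Xia(2021)]{DX}
J.~Ding and J.~Xia.
\newblock Exponential decay of correlations in the two-dimensional random field Ising model.
\newblock \emph{Invent. Math.}, 224:999--1045, 2021. arXiv:1905.05651.

\bibitem[Fey et~al.(2009)Fey, Meester, and Redig]{FMR}
A.~Fey, R.~Meester, and F.~Redig.
\newblock Stabilizability and percolation in the infinite volume sandpile model.
\newblock \emph{Ann. Probab.}, 37(2):654--675, 2009.

\bibitem[Kesten(1982)]{Kesten}
H.~Kesten.
\newblock \emph{Percolation Theory for Mathematicians}.
\newblock Birkh\"auser, Boston, 1982.

\bibitem[Lawler and Limic(2010)]{LL}
G.~F. Lawler and V.~Limic.
\newblock \emph{Random Walk: A Modern Introduction}.
\newblock Cambridge University Press, 2010.

\bibitem[Levine and Peres(2009)]{LP}
L.~Levine and Y.~Peres.
\newblock Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.
\newblock \emph{Potential Anal.}, 30(1):1--27, 2009.

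\bibitem[Levine et~al.(2016)Levine, Murugan, Peres, and Ugurcan]{LMPU}
L.~Levine, M.~Murugan, Y.~Peres, and B.~E. Ugurcan.
\newblock The divisible sandpile at critical density.
\newblock \emph{Ann. Henri Poincar\'e}, 17(7):1677--1711, 2016.

\bibitem[Liggett et~al.(1997)Liggett, Schonmann, and Stacey]{LSS}
T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey.
\newblock Domination by product measures.
\newblock \emph{Ann. Probab.}, 25(1):71--95, 1997.

\end{thebibliography}

\end{document}
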